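# Which Logarithmic Connections Can Be Abelianised?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which logarithmic connections of arbitrary rank, with generic residues, can be abelianised on a curve of any genus with at least three marked points. They are exactly those that remain indecomposable on every unramified cover of the curve. Finitely many deformations of the direct image functor suffice to produce all of them, and each deformation lands in a Fock–Goncharov cluster torus. In particular, generic character varieties of punctured spheres are finite unions of open tori. The key is a Gaussian elimination theorem for braid words.

**2020 MSC:** 14D20 (primary), 13F60, 34M35, 53C05

## 1. Introduction

Abelianisation describes a flat bundle of rank $n$ on a Riemann surface $X$ by a flat line bundle on an $n$-sheeted cover $\pi:\Sigma\to X$. For logarithmic $\mathfrak{sl}_2$-connections, Nikolaev [Nik] made this an equivalence of categories. He deformed the direct image functor $\pi_*$ by a cocycle, the *Voros cocycle*, built from a Stokes graph.

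A single cocycle reaches only an open set of connections, namely those transverse to the graph. By contrast, the spectral correspondence for Higgs bundles applies to every object. It is therefore natural to ask which connections are reached when the cocycle varies. We answer this question in every rank.

**Main result.** Let $X$ be compact, let $D\subset X$ consist of at least three points, and fix residue eigenvalues no two of which, at the same point, differ by an integer. Call a connection *abelianisable* if it is the image of a flat line bundle under a fully faithful deformation of $\pi_*$ by a Voros cocycle (Definition 2.3). Theorem 3.1 states that
$$
\left\{\begin{array}{c}\text{abelianisable logarithmic}\\ \text{connections of rank } n\end{array}\right\}
=
\left\{\begin{array}{c}\text{connections that stay indecomposable}\\ \text{on every unramified cover of } X\end{array}\right\}.
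$$
There is no transversality hypothesis. The right-hand side is covered by the images of finitely many cocycles. Each image is an open torus in the character variety, and its projectivisation lies in a cluster torus of the Fock–Goncharov moduli space.

Consequently, every connection with Zariski dense monodromy lies in a cluster torus. Moreover, *every* connection with these residues is the direct image of abelianisable ones along a canonical unramified cover.

**Context: spectral networks and cluster charts.** Nonabelianisation is due to Gaiotto, Moore and Neitzke [GMN]. It was developed in higher rank in [IM, CN], and with noncommutative coefficients in [GoK]. Together with the coordinates of Fock and Goncharov [FG], these constructions describe generic connections.

The closest earlier result about individual connections is in rank two. Allegretti and Bridgeland [AB, Theorem 9.1] proved that every non-degenerate framed $\mathrm{PGL}_2$-local system lies in the chart of a possibly tagged triangulation. In higher rank, triangulations do not suffice (Example 3.3).

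Points outside all cluster tori are called *deep*. Castronovo, Gorsky, Simental and Speyer [CGSS] conjectured that, in locally acyclic cluster varieties, they are detected by stabilisers. They proved this in finite type and for $\mathrm{Gr}(2,m)$ and $\mathrm{Gr}(3,m)$. The conjecture is false in general [NS]. The cluster algebras of surfaces, which correspond to rank two, are treated in [BM, Bey, Tyl]. We know of no earlier criterion on punctured surfaces in higher rank.

Several of our tools are borrowed. Opening the crossings of a braid to produce a torus comes from [EHK, GSW, CGGS]. Mellit [Mel] used braid matrices and their Seifert surfaces to decompose character varieties. Our monodromy relation has the form familiar from Stokes data [Boa]. The view of mutations as elementary transformations of tori is from [GHK]. The main new step is Theorem 3.6, which finds an order of openings adapted to a given point.

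**Outlook.** The cases of one or two marked points are left open. We do not show that our cocycles come from WKB spectral networks. The necessity of our criterion is proved for Voros cocycles, and we do not claim it for arbitrary cluster tori.

**Content.** Section 2 gives the definitions, proves necessity, and encodes connections by braid words. Section 3 proves sufficiency and identifies the charts as cluster tori.

## 2. Logarithmic Connections and Spectral Curves

Throughout, $X$ is a compact connected Riemann surface of genus $g$, and $D=\{p_0,\dots,p_{d-1}\}\subset X$ with $d\ge3$. We fix a rank $n\ge2$.

### 2.1 Logarithmic Connections and Unramified Covers

**Residue data.** Fix complex numbers $\lambda_{p,i}$, for $p\in D$ and $1\le i\le n$, whose sum is an integer. We assume that they are *generic*: $\lambda_{p,i}-\lambda_{p,j}\notin\mathbb Z$ for $i\neq j$.

Let $\mathrm{Conn}_X$ be the category of logarithmic connections on $(X,D)$ of rank $mn$, for any $m\ge1$, whose residue at $p$ is diagonalisable with each $\lambda_{p,i}$ occurring $m$ times. Let $\mathrm{Conn}^n_X$ be the full subcategory with $m=1$. By [Del], $\mathrm{Conn}_X$ is equivalent to the category of local systems on $X\setminus D$ whose local monodromies are diagonalisable with eigenvalues $\exp(-2\pi\sqrt{-1}\,\lambda_{p,i})$ of the same multiplicities. We identify the two categories.

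**The canonical cover.** Let $\mathsf K$ be the kernel of $\pi_1(X\setminus D)\to\pi_1(X)$, which is normally generated by the loops around $D$. For $\mathcal E\in\mathrm{Conn}^n_X$, the algebras $\mathrm{End}_{\mathsf K}(\mathcal E_x)$ form a local system $\mathcal Z(\mathcal E)$ on $X$. Each of them commutes with a matrix having distinct eigenvalues, so it is a product of copies of $\mathbb C$.

The spectrum of $\mathcal Z(\mathcal E)$ is therefore a finite unramified cover $f:X'\to X$, possibly disconnected. The tautological idempotent in $f^*\mathcal Z(\mathcal E)$ cuts out a summand $\mathcal E'\subset f^*\mathcal E$. On each component of $X'$ this summand has generic residues, and
$$\mathcal E=f_*\mathcal E',\qquad \mathcal Z(\mathcal E')=\mathbb C. \tag{1}$$

**Definition 2.1 (étale-indecomposable connection).** We call $\mathcal E$ *étale-indecomposable* if $\mathcal Z(\mathcal E)=\mathbb C$. Equivalently, its pullback to every connected finite unramified cover of $X$ is indecomposable.

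### 2.2 Spectral Covers and Voros Cocycles

**Definition 2.2 (spectral cover).** A *spectral cover* is a connected cover $\pi:\Sigma\to X$ of degree $n$, surjective on fundamental groups, with $n(n-1)(2g-2+d)$ simple ramification points, none of them over $D$.

Every smooth, simply ramified spectral curve in the total space of $\Omega^1_X(D)$ that is unramified over $D$ is an example. By the Riemann–Hurwitz formula,
$$-\chi(\Sigma)=n^2(2g-2)+dn(n-1). \tag{2}$$

Fix a spectral cover, with ramification locus $R$ and branch locus $B$, and number the points over each $p\in D$. Let $\mathrm{Conn}_\Sigma$ be the category of logarithmic connections on $\Sigma$, of any rank, with scalar residues $\lambda_{p,i}$ over $D$ and $-1/2$ along $R$. Its objects of rank one are the *abelian connections*. They exist because $|R|$ is even.

**Degrees.** Let $x\in X^\circ:=X\setminus(D\cup B)$. Parallel transport along a path in $\pi^{-1}(X^\circ)$ between two points over $x$ is an endomorphism of $(\pi_*\mathcal L)_x$, natural in $\mathcal L\in\mathrm{Conn}_\Sigma$. A finite linear combination of such transports *has degree* $\gamma\in\pi_1(X,x)$ if all its paths project to the class $\gamma$. Note that degrees lie in the fundamental group of the closed surface.

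**Definition 2.3 (Voros cocycle).** A *Voros cocycle* is a Čech $1$-cocycle $\mathbb V$ on $X^\circ$, valued in natural automorphisms of $\pi_*$ of degree $1$, with the following property. For every $\mathcal L$, the reglued local system $\mathbb V\cdot\pi_*\mathcal L$ extends over $B$ to an object $\pi_{\mathbb V}\mathcal L$ of $\mathrm{Conn}_X$.

We call $\mathbb V$ *abelianising* if the functor $\pi_{\mathbb V}:\mathrm{Conn}_\Sigma\to\mathrm{Conn}_X$ is fully faithful. A connection is *abelianisable* if it is isomorphic to $\pi_{\mathbb V}\mathcal L$ for an abelianising $\mathbb V$ and an abelian $\mathcal L$.

The cocycle of [Nik] has degree $1$, since its paths lift small loops around branch points. The detours of a finite spectral network also have degree $1$.

**Path-lifting rules.** To construct a Voros cocycle, it suffices to give a representation $\varrho$ of $\pi_1(X\setminus D,x)$ on $(\pi_*\mathcal L)_x$, natural in $\mathcal L$ and with the required local monodromies, such that $\varrho(\gamma)$ has degree $\gamma$. Indeed, the monodromy $\varrho_0$ of $\pi_*\mathcal L$ also has this degree property. Trivialise $\pi_*\mathcal L$ on a finite cover of $X^\circ$ by contractible open sets, using paths from $x$. Wherever the transition function is $\varrho_0(\gamma)$, set $\mathbb V=\varrho(\gamma)\varrho_0(\gamma)^{-1}$.

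**Proposition 2.4 (the obstruction).** *An abelianisable connection is étale-indecomposable.*

*Proof.* Let $\mathcal E=\pi_{\mathbb V}\mathcal L$, and let $\mathcal M$ be a local system on $X$. Operators of degree $1$ act on $\pi_*(\mathcal L\otimes\pi^*\mathcal M)=\pi_*\mathcal L\otimes\mathcal M$ through the first factor. Hence $\pi_{\mathbb V}(\mathcal L\otimes\pi^*\mathcal M)=\mathcal E\otimes\mathcal M$. Full faithfulness and surjectivity on fundamental groups give
$$H^0(X,\mathcal Z(\mathcal E)\otimes\mathcal M)=\mathrm{Hom}(\mathcal E,\mathcal E\otimes\mathcal M)\cong H^0(\Sigma,\pi^*\mathcal M)=H^0(X,\mathcal M).$$
Write $\mathcal Z(\mathcal E)=\mathbb C\oplus\mathcal Z_0$, with $\mathcal Z_0$ the traceless part, and take $\mathcal M=\mathcal Z_0^\vee$. Comparing dimensions gives $\mathrm{End}(\mathcal Z_0)=0$, so $\mathcal Z_0=0$. ∎

### 2.3 Transverse Connections

**Monodromy data.** Join $p_0$ to the other marked points by arcs that meet only at $p_0$, and cut $X$ along this star. The result is a surface $S$ of genus $g$ with one boundary circle and $2d-2$ corners.

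Put $r=2g+1$. The surface $S$ retracts onto a graph with two vertices $x,x'$ and edges $\gamma_1,\dots,\gamma_r$, whose boundary loop is $\gamma_1\cdots\gamma_r\gamma_1^{-1}\cdots\gamma_r^{-1}$. The odd edges run from $x'$ to $x$, and the even ones from $x$ to $x'$. A local system is then given by transports $M_t$ along $\gamma_t$, and monodromies $C_j$ around $p_j$ along the star, subject to
$$M_1\cdots M_r\,M_1^{-1}\cdots M_r^{-1}=C_0C_1\cdots C_{d-1}.$$

An ordering $\omega$ of the eigenvalues at each marked point gives each $C_j$ an invariant flag with $n$ steps. We call $\mathcal E$ *$\omega$-transverse* if the flag of $C_0$ is opposite to the flag of every other $C_j$.

Every $\mathcal E\in\mathrm{Conn}^n_X$ is $\omega$-transverse for some $\omega$. This is because the columns of an invertible matrix can be permuted so that all its leading principal minors are nonzero.

For a graded space $V_1\oplus\dots\oplus V_n$, write $U_\pm$ for the upper and lower unitriangular groups, $T$ for the diagonal group, and $F_\pm$ for the flags fixed by $U_\pm$. Matrix entries are linear maps between the summands. We call $U_-TU_+$ the *big cell*.

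**Proposition 2.5 (normal form).** *There is a diagonal matrix $\mu$ with scalar entries, of product $1$, for which the $\omega$-transverse objects of $\mathrm{Conn}_X$ form a category equivalent to the following one. An object consists of spaces $V_1,\dots,V_n$ of equal dimension and automorphisms $M_1,\dots,M_r,A_1,\dots,A_{d-1}$ of their sum, such that*
$$M_1\cdots M_r=-A_1\cdots A_{d-2},\qquad M_1^{-1}\cdots M_r^{-1}=-A_{d-1}, \tag{3}$$
*with $A_{d-2}\in U_-\mu U_+$ and all other $A_j\in U_-U_+$. Morphisms are graded maps commuting with these automorphisms.*

*Proof.* Grade $\mathcal E_x$ so that the flags of $C_0$ and $C_{d-1}$ are $F_-$ and $F_+$. For $j\geq1$, the flag of $C_j$ is $l_jF_+$ for a unique $l_j\in U_-$, and $l_{d-1}=1$. Write $C_j=l_jb_jl_j^{-1}$ with $b_j$ upper triangular. Then $C_0\cdots C_{d-1}=A_1\cdots A_{d-1}$, where
$$A_1=C_0l_1b_1,\qquad A_j=l_{j-1}^{-1}l_jb_j\quad(j\ge2).$$
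Each $A_j$ lies in the big cell and has a prescribed diagonal factor. Conversely, any such matrices determine $l_j$, $b_j$ and $C_0$ by descending induction on $j$. The resulting $C_j$ are diagonalisable, because their diagonal entries are distinct scalars.

Insert fixed diagonal matrices and their inverses between consecutive $A_j$, so as to collect all the diagonal factors in $A_{d-2}$. Finally, there is a unique identification of $\mathcal E_{x'}$ with $\mathcal E_x$ for which the second equation in (3) holds. Morphisms of local systems preserve the flags, so they respect every step. ∎

From the formulas in this proof, the flags at the successive corners of $S$, transported to $x$ along the boundary, are
$$F_+,\ F_-,\ A_1F_+,\ A_1F_-,\ A_1A_2F_+,\ A_1A_2F_-,\ \dots \tag{4}$$

### 2.4 Words and Configurations

We now use matrices with $2n$ rows. The rows $1,\dots,n$ form the *upper lane*, and the remaining rows form the *lower lane*. For a matrix written in blocks according to the lanes, with $G_{11}$ invertible, define its *truncation*
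$$[G]=\mathrm{diag}\big(G_{11},\,G_{22}-G_{21}G_{11}^{-1}G_{12}\big).$$
If $l$ is lower triangular and $u$ is upper triangular, both invertible, then $[lGu]=[l][G][u]$.

Let $c_i(z)$ and $o_i(z)$ agree with the identity outside rows and columns $i,i+1$, where they equal
$$c_i(z)=\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad o_i(z)=\begin{pmatrix}z&0\\0&-z^{-1}\end{pmatrix}.$$

Consider a word $s_{i_1}\cdots s_{i_\ell}$ in the simple transpositions of $S_{2n}$, divided into $r$ consecutive *blocks*. We call its positions *crossings*. Drawn as a braid, it has $2n$ *strands*, numbered by their initial rows. Strands $i$ and $n+i$ carry the space $V_i$.

**Definition 2.6 (configuration).** A *configuration* $z$ declares each crossing $k$ to be *intact* or *open*, and gives it a value $z_k$. This value is a map from the lower to the upper of the two strands entering the crossing, and it must be invertible if $k$ is open.

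Put $g_k=c_{i_k}(z_k)$ if $k$ is intact, and $g_k=o_{i_k}(z_k)$ if $k$ is open. Let $G_t$ be the product of the $g_k$ in block $t$. We call $z$ *admissible* if every $[G_t]$ is defined and
$$H(z):=[G_1]\cdots[G_r]$$
lies in the big cell. The diagonal factor of $H(z)$ is denoted by $h(z)$.

**The word of $(X,D)$.** Let $\Delta$ be a reduced word for the longest element of $S_n$. Let
$$\Xi=(s_n\cdots s_1)(s_{n+1}\cdots s_2)\cdots(s_{2n-1}\cdots s_n),$$
a reduced word that exchanges the two lanes. We use the word with $r$ blocks
$$\beta=\Delta^{2(d-3)}\Xi\ \big|\ \Xi\ \big|\ \cdots\ \big|\ \Xi,\qquad \ell=rn^2+(d-3)n(n-1).$$

With all crossings intact, the product along $\Xi$ is $\left(\begin{smallmatrix}M&1\\1&0\end{smallmatrix}\right)$, where the entries of $M$ are the $n^2$ values. Its truncation is $\mathrm{diag}(M,-M^{-1})$. The product along $\Delta^2$ is an element of $U_+U_-$ acting on the upper lane, and each such element arises from a unique choice of values.

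Let the copies of $\Delta^2$ give $A_{d-3}^{-1},\dots,A_1^{-1}$, and let the copies of $\Xi$ give $M_1,\dots,M_r$. Then (3) says that $H=\mathrm{diag}(-A_{d-2},A_{d-1})$. This proves the following.

**Proposition 2.7 (connections as configurations).** *The $\omega$-transverse objects of $\mathrm{Conn}_X$ form a category equivalent to that of admissible configurations on $\beta$, with all crossings intact and $h=\mathrm{diag}(-\mu,1)$. Morphisms are families of maps on the $V_i$ that commute with all the values.*

## 3. Abelianisation

**Theorem 3.1 (abelianisation in every rank).** *Let $d\ge3$, let the residue data be generic, and let $\pi:\Sigma\to X$ be any spectral cover.*

1. *A connection in $\mathrm{Conn}^n_X$ is abelianisable if and only if it is étale-indecomposable.*
2. *There are finitely many abelianising Voros cocycles whose images contain all étale-indecomposable connections. Each identifies the abelian connections with an open subcategory of $\mathrm{Conn}^n_X$, whose Betti moduli space is the torus $(\mathbb C^*)^{2g_\Sigma}$.*
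3. *After projectivisation and a suitable ordering of the eigenvalues, each of these subcategories lies in a cluster torus of the Fock–Goncharov space of framed $\mathrm{PGL}_n$-local systems on $X\setminus D$.*

The next statement follows from the theorem and (1). Connections of rank one count as abelianisable.

**Corollary 3.2.** *Every connection in $\mathrm{Conn}^n_X$ is the direct image, along a finite unramified cover, of a connection that is abelianisable on each component. Every connection whose projective monodromy is Zariski dense is abelianisable and lies in a cluster torus. If $g=0$ and the eigenvalues admit only irreducible local systems, then the character variety is a finite union of open tori.*

**Example 3.3.** Let $g\ge1$ and $n\ge5$. Take a cover of $X$ of degree $n$ with monodromy group $S_n$, branched only over $p_0$ and $p_1$, with one simple ramification point over each. Let $\mathcal E$ be the direct image of a rank-one local system with generic monodromies over $D$.

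The group $\mathsf K$ acts irreducibly, so the theorem applies to $\mathcal E$. However, each local eigenbasis mixes at most two sheets. Any three of the flags therefore preserve a common nontrivial decomposition. So $\mathcal E$ lies in the chart of no ideal triangulation, however the eigenvalues are ordered.

### 3.1 Opening a Crossing

In this subsection and the next, the word is arbitrary unless stated otherwise. A *gap* is a place immediately before or after a crossing. The last gap of a block and the first gap of the next block are distinct, and we say that they meet at an *interface*.

**Pushing.** Let $u\in U_+$ be placed at the gap before a crossing $k$ of index $i$. Then $ug_k=g_k'u'$ with $u'\in U_+$, according to the following rule:

- if $k$ is open, then $g_k'=g_k$;
- if $k$ is intact, then $g_k'=c_i(z_k+u_{i,i+1})$, and $u'_{i,i+1}=0$.

At an interface, we replace $u$ by $[u]$. Continuing to the end of the word defines an action of $U_+$ on the later values, which we call *pushing forward*.

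Reversing the word and transposing all matrices is a symmetry of our definitions, which we call *reversal*. It gives the rule for pushing elements of $U_-$ backward.

**Opening.** Let $e_i^+(c)=1+cE_{i,i+1}$ and $e_i^-(c)=1+cE_{i+1,i}$, where $E_{ab}$ denotes a matrix unit. For invertible $z$,
$$c_i(z)=e_i^-(z^{-1})\,o_i(z)\,e_i^+(z^{-1}). \tag{5}$$
If $k$ is intact and $z_k$ is invertible, define $\rho_kz$ by declaring $k$ open and pushing the two outer factors of (5) to the ends of the word.

**Lemma 3.4.** *The map $\rho_k$ is an isomorphism from the configurations with $k$ intact and $z_k$ invertible onto those with $k$ open. It is an equivalence of categories, and it preserves admissibility and $h$.*

*Proof.* The inverse is obtained by pushing the inverses of the two factors. Both maps use only sums, products and inverses of values, so they respect morphisms. Each $G_t$ is multiplied by an element of $U_-$ on the left and of $U_+$ on the right. The truncations of the inner factors cancel at the interfaces. So $H$ changes in the same way. ∎

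Opening a crossing can make later ones available. For instance, in $c_i(z)c_i(0)c_i(0)$, opening the first crossing gives the second the value $z^{-1}$. It can also make a nonzero value vanish, so the order matters.

### 3.2 The Elimination Theorem

Here all the $V_i$ are lines, and all configurations are admissible. Let $I(z)$ be the set of intact crossings with nonzero value.

**Definition 3.5 (splitting).** A *splitting* $\Pi$ of $z$ assigns a partition of the rows to every gap, subject to three conditions:

1. across an intact crossing $k$ the partition is permuted by $s_{i_k}$, and across an open crossing it is unchanged;
2. at every $k\in I(z)$, the rows $i_k$ and $i_k+1$ are equivalent;
3. the two partitions at an interface induce the same partition of each lane.

The splitting *separates* $k$ if the rows $i_k$ and $i_k+1$ are inequivalent at $k$. An intact crossing is *thin* if some splitting separates it.

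**Theorem 3.6 (elimination).** *If $z$ has no thin crossing, then all its intact crossings can be opened successively in some order.*

Call a matrix at a gap *$\Pi$-diagonal* if it is supported on pairs of equivalent rows. Call it *$\Pi$-off-diagonal* if it vanishes on those pairs. Conjugation by the $g_k$, and truncation of triangular matrices at interfaces, preserve both properties.

Call $k\in I(z)$ *safe* if no splitting of $\rho_kz$ separates $k$. In that case, every splitting $\Pi$ of $\rho_kz$ is a splitting of $z$. Indeed, undoing the opening pushes $\Pi$-diagonal matrices. These remain $\Pi$-diagonal and change no value at a separated crossing. Thus **opening a safe crossing creates no thin crossing.**

**Lemma 3.7 (exchange).** *Let $j,k\in I(z)$ be distinct. If $j$ is thin in $\rho_kz$, then $j$ is safe in $z$.*

*Proof.* We first attach a frame $\Theta$ to each gap of a configuration. If the gap lies in block $t$, it divides $G_t$ into a product $G'G''$. Put
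$$\Gamma_-=[G_1]\cdots[G_{t-1}]\,G',\qquad \Gamma_+=G''\,[G_{t+1}]\cdots[G_r].$$
Since $[\Gamma_-\Gamma_+]=H$, we can write $\Gamma_-\Gamma_+=lhu$ in the big cell. Set $\Theta=\Gamma_+u^{-1}$. It has two properties.

(a) *If $\zeta$ is an invertible diagonal matrix that is constant on the parts of a splitting at this gap, then $\Theta^{-1}\zeta\Theta$ is diagonal.*

Conjugation by any $G_s$ matches the diagonal matrices constant on parts at the two ends of block $s$. Conjugation by $[G_s]$ therefore does the same, separately in each lane. By condition 3, the matrices $\zeta_-=\Gamma_-\zeta\Gamma_-^{-1}$ and $\zeta_+=\Gamma_+^{-1}\zeta\Gamma_+$ are both diagonal. We have $\zeta_-\,lhu=lhu\,\zeta_+$, so uniqueness of the factorisation shows that $u$ commutes with $\zeta_+$. Hence $\Theta^{-1}\zeta\Theta=\zeta_+$.

(b) *If opening a crossing before the gap pushes $w\in U_+$ through the gap, then the new frame is $w\Theta$.*

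Mark the new matrices with tildes. The pushing rule gives $\Gamma_-=l'\tilde\Gamma_-w$ and $w\Gamma_+=\tilde\Gamma_+w'$, for some $l'\in U_-$ and $w'\in U_+$. Here we use that the factors discarded at interfaces lie in the unipotent radicals, which lane-diagonal matrices normalise. Thus $u=\tilde uw'$, and $\tilde\Theta=\tilde\Gamma_+\tilde u^{-1}=w\Theta$.

By reversal, we may assume $k<j$. Let $i=i_j$, and let $\Theta$ be the frame of $z$ at the gap after $j$. By (b), the frame of $\rho_kz$ there is $w\Theta$, with $w_{i,i+1}=0$ because $w$ has just passed the intact crossing $j$. The frame of $\rho_jz$ there is $e\Theta$, with $e=e_i^+(z_j^{-1})$.

Suppose that $j$ is not safe. Then $\rho_kz$ and $\rho_jz$ both have splittings that separate $j$. Choose corresponding matrices $\zeta,\zeta'$ as in (a), each with distinct entries in rows $i$ and $i+1$. By (a), the frame $\Theta$ diagonalises both $w^{-1}\zeta w$ and $e^{-1}\zeta'e$. These two upper triangular matrices therefore commute.

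Now compare their $2\times2$ blocks in rows and columns $i,i+1$. The first is diagonal with distinct entries. The second has the nonzero off-diagonal entry $(\zeta'_i-\zeta'_{i+1})/z_j$. They do not commute, which is a contradiction. ∎

**Inert configurations.** Take a strictly upper triangular matrix $Y$ at a gap. Carry it forward by $Y\mapsto g_k^{-1}Yg_k$, keeping only its lane-diagonal part at each interface. We call $Y$ *free* if it remains strictly upper triangular throughout. Equivalently, pushing $1+Y$ changes no value.

Free matrices are closed under linear combinations and products. The $\Pi$-diagonal part of a free matrix is also free, for any splitting $\Pi$.

Call $z$ *inert* if no crossing is safe and no $\rho_k$, for $k\in I(z)$, changes any value.

**Lemma 3.8.** *A configuration with no safe crossing is inert.*

*Proof.* Let $k\in I(z)$, and choose a splitting $\Pi$ of $\rho_kz$ that separates $k$. Suppose that $\rho_k$ changes a value. By reversal, we may assume it changes one after $k$. Let $j$ be the first such crossing.

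Until it reaches $j$, the pushed matrix $1+Y$ is only conjugated and truncated. So $Y$ remains $\Pi$-off-diagonal. Since $Y_{i_j,i_j+1}\ne0$ on arrival, $\Pi$ separates $j$. The new value at $j$ is therefore $0$, and so the old value was nonzero. By Lemma 3.7, $j$ is safe, contrary to the hypothesis. ∎

**Lemma 3.9.** *If $z$ is inert and $k\in I(z)$, then $\rho_kz$ is inert.*

*Proof.* Let $j\in I(z)\setminus\{k\}$. We first show that opening $j$ in $\rho_kz$ changes no value. By reversal, it suffices to consider the forward push. Only the case $j<k$ needs an argument.

Let $Y$ be the result of carrying $E_{i_j,i_j+1}$ from $j$ to the gap before $k$. Choose a splitting $\Pi$ of $\rho_kz$ that separates $k$. Then $Y$ is $\Pi$-diagonal. Write (5) at $k$ as $c=e^-oe^+$.

Since $z$ is inert, both $c^{-1}Yc$ and $e^+-1$ are free after $k$. Hence so is
$$e^+(c^{-1}Yc)(e^+)^{-1}=o^{-1}(e^-)^{-1}Ye^-o.$$
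Put $E=e^--1$. The matrices $YE$ and $EY$ are $\Pi$-off-diagonal, and $EYE=0$ because $Y_{i_k,i_k+1}=0$. The $\Pi$-diagonal part of the displayed matrix is therefore $o^{-1}Yo$. So this matrix is free, as required.

It follows that $\rho_j\rho_kz$ has the same values as $z$. A splitting of $\rho_jz$ that separates $j$ does not separate $k$, so it is also a splitting of $\rho_j\rho_kz$. Thus $j$ is not safe in $\rho_kz$. ∎

**Lemma 3.10.** *In an inert configuration, every intact crossing of value $0$ is thin.*

*Proof.* By Lemma 3.9, we may open any subset of $I=I(z)$, without changing values and without losing inertness. First open all of $I$. Every $g_k$ is then a monomial matrix.

Follow the rows through the word, exchanging them only at the remaining intact crossings, and call the resulting paths *tracks*. By admissibility, every block preserves the lanes, and every track ends in the row where it began.

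At $k\in I$, let $a_k$ and $b_k$ be the tracks in rows $i_k$ and $i_k+1$. Say that $k$ is *visible* in block $t$ if it lies in block $t$, or if $a_k$ and $b_k$ belong to the same lane. Leave only $k$ intact among the elements of $I$. Inertness then gives:

$(*)$ The track $a_k$ lies above $b_k$ throughout every block in which $k$ is visible.

We claim that *two distinct crossings $j,k$ visible in a common block have $a_j\ne a_k$ and $b_j\ne b_k$.*

If both pairs of tracks agreed, then $j$ would force $a_k$ and $b_k$ to be equivalent at $k$ in every splitting of $\rho_kz$. This would make $k$ safe.

Suppose next that $a_j=a_k$ and $b_j\neq b_k$. Leave only $j$ and $k$ intact among the elements of $I$. If $k<j$ and $k$ is visible in the block of $j$, the free matrix starting at $k$ arrives at $j$ as a nonzero multiple of $E_{a_kb_k}$. Conjugation by $c_{i_j}(z_j)$ turns it into a multiple of $E_{b_jb_k}$. Together with reversal, this gives:

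$(**)$ If $k$ is visible in the block of $j$, then $b_j$ lies above $b_k$ at the end of that block facing away from $k$. If $b_j$ and $b_k$ share a lane, the same holds at the corresponding end of the whole word.

There are two cases.

- If $b_j$ and $b_k$ share a lane, each of $j,k$ is visible in the block of the other. Applying $(**)$ twice puts $b_j$ and $b_k$ in opposite orders at the two ends of the word. This is impossible.
- If they lie in different lanes, we may name them so that $b_k$ shares a lane with $a_k$. Then $k$ is visible everywhere. By $(*)$, this lane is the upper one, and $b_j$ lies in the lower one. This contradicts $(**)$.

The case $b_j=b_k$, $a_j\ne a_k$ is the same with above and below exchanged, since conjugation now turns $E_{a_kb_k}$ into $E_{a_ka_j}$. The claim follows.

By the claim and $(*)$, the arrows $a_k\to b_k$ visible in block $t$ arrange the tracks into disjoint descending chains. Each chain passes from the upper to the lower lane at most once. So the partition into chains induces on each lane a partition that does not depend on $t$. These partitions form a splitting of $z$.

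By $(*)$, tracks in the same chain do not cross in block $t$. The splitting therefore separates every intact crossing outside $I$. ∎

*Proof of Theorem 3.6.* If some crossing is safe, open it. No thin crossing appears, and we conclude by induction on the number of intact crossings.

Otherwise $z$ is inert, by Lemma 3.8. By Lemma 3.10, every intact crossing has nonzero value. By Lemma 3.9, they can all be opened in any order. ∎

**Proposition 3.11.** *If $\mathcal E$ is $\omega$-transverse and étale-indecomposable, its configuration on $\beta$ has no thin crossing.*

*Proof.* A splitting consists of partitions $\Pi_t$ of the strands, one for each block. Their restrictions $\Pi'$ to the strands $1,\dots,n$ and $\Pi''$ to the strands $n+1,\dots,2n$ do not depend on $t$. Regard both as decompositions of $V_1\oplus\dots\oplus V_n$.

The matrices $A_1,\dots,A_{d-3}$ are $\Pi'$-diagonal. The nonzero entries of $M_t$ join equivalent strands, and $M_t$ is invertible. Hence $M_t$ maps the summands of $\Pi''$ bijectively onto those of $\Pi'$ for odd $t$, and the reverse for even $t$. By (3), $A_{d-2}$ and $A_{d-1}$ also map the summands of one decomposition onto those of the other.

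A matrix in the big cell that maps one coordinate decomposition onto another must preserve every summand. Otherwise one of its leading principal minors would vanish. Thus $\Pi'=\Pi''$, and all the $A_j$ are $\Pi'$-diagonal. So are their triangular factors, and hence so are all the $C_j$.

Since the $M_t$ permute the summands, $\mathsf K$ preserves each of them. By hypothesis, there is only one summand. As $M_t\ne0$, each $\Pi_t$ has a single part. ∎

### 3.3 The Abelianisation Functor and the Voros Cocycle

We return to spaces $V_i$ of any dimension. Let $\sigma$ be an ordering of the crossings of $\beta$. Let $\mathrm{Conn}_X(\omega,\sigma)$ be the full subcategory of $\omega$-transverse connections whose crossings can be opened in the order $\sigma$. There are finitely many pairs $(\omega,\sigma)$. By Proposition 3.11 and Theorem 3.6, **these subcategories contain every étale-indecomposable connection.**

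By Proposition 2.7 and Lemma 3.4, $\mathrm{Conn}_X(\omega,\sigma)$ is equivalent to the category of fully open configurations $y$ with $h(y)=\mathrm{diag}(-\mu,1)$. The $i$-th entry of $h(y)$ is the ordered product of the $y_k$ with $i_k=i$ and the $-y_k^{-1}$ with $i_k=i-1$.

**The surface of the word.** Take one polygon for each row $i$, with boundary word this product, ignoring signs. Each $y_k$ occurs once with each exponent, and every $s_i$ occurs in $\beta$. The polygons therefore glue to a closed connected oriented surface $\Sigma_\beta$.

The gluing joins the corners along the strands, so the vertices are the components of the closed braid. Since $r$ is odd, these are the $n$ pairs of strands $\{i,n+i\}$. Thus $-\chi(\Sigma_\beta)=\ell-3n$. By (2), $\Sigma_\beta$ has the same genus as $\Sigma$.

Since $\ell\equiv n\pmod 2$ and the entries of $\mu$ have product $1$, there are scalars $y^0_k$ with $h(y^0)=\mathrm{diag}(-\mu,1)$. Dividing by them identifies our fully open configurations with the local systems on $\Sigma_\beta$.

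**Comparison with $\Sigma$.** Collapse a path in the class $\gamma_1^{-1}\cdots\gamma_r^{-1}$ from $x$ to $x'$. This presents $X$, up to homotopy, as a complex with one vertex, edges $\gamma_t$, and two faces $\gamma_1\cdots\gamma_r$ and $\gamma_1^{-1}\cdots\gamma_r^{-1}$.

Define $\varphi:\Sigma_\beta\to X$ by sending the edges in the $t$-th copy of $\Xi$ to $\gamma_t$, and collapsing the edges in the copies of $\Delta$. The boundary word of each upper row reduces to that of the first face, and the boundary word of each lower row reduces to that of the second. So $\varphi$ extends over the faces as a map of degree $n$. It is surjective on fundamental groups, because a diagonal entry of $M_t$ gives a loop mapping to $\gamma_t$.

We use the following theorem of Gabai and Kazez [GaK]: *two maps between given closed connected oriented surfaces, of the same positive degree and both surjective on fundamental groups, become homotopic after composing one of them with a homeomorphism of the source.* It provides a homeomorphism $\psi:\Sigma_\beta\to\Sigma$ with $\pi\psi\simeq\varphi$.

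Fix an abelian connection $\mathcal L_0$. Tensoring with it identifies local systems on $\Sigma$ with $\mathrm{Conn}_\Sigma$. Composing these equivalences gives the *abelianisation functor*
$$\mathrm{Conn}_X(\omega,\sigma)\ \xrightarrow{\ \sim\ }\ \mathrm{Conn}_\Sigma. \tag{6}$$

**Proposition 3.12 (the nonabelianisation functor).** *The inverse of (6) is $\pi_{\mathbb V}$ for a Voros cocycle $\mathbb V$.*

*Proof.* We may assume $x\in X^\circ$. Join the images under $\psi$ of the $n$ vertices to the $n$ points over $x$. Since $\pi$ is surjective on fundamental groups, these paths can be chosen to project to the tracks of the homotopy $\pi\psi\simeq\varphi$.

After trivialising $\mathcal L_0$ over $x$, they identify $\bigoplus V_i$ with $(\pi_*\mathcal L)_x$. Each $y_k$ becomes a constant multiple of a parallel transport of $\mathcal L$, whose degree is the image of its edge under $\varphi$.

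Consider a matrix entry in block $t$, mapping strand $b$ to strand $a$. According to the lanes occupied at the start of the block, assign to it the degree
$$
\begin{cases}
1 & \text{if } a \text{ and } b \text{ share a lane},\\
\gamma_t & \text{if } a \text{ is upper and } b \text{ is lower},\\
\gamma_t^{-1} & \text{if } a \text{ is lower and } b \text{ is upper}.
\end{cases} \tag{7}
$$
The $y_k^{\pm1}$ obey this rule. Matrix multiplication within a block preserves it, and only entries of degree $1$ pass an interface. Undoing the openings inverts nothing except the $y_k$.

Hence all the original values, and all entries of the pushed matrices, are finite combinations of transports obeying (7). The same holds for each $[G_t]$, which is a diagonal matrix multiplied on both sides by truncations of pushed matrices.

It follows that $M_t^{\pm1}$ has degree $\gamma_t^{\pm1}$. The triangular factors of the $A_j$ have degree $1$, and therefore so do the $C_j^{\pm1}$. The monodromy representation is thus a path-lifting rule in the sense of §2.2. ∎

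*Proof of Theorem 3.1, parts 1 and 2.* The cocycle in Proposition 3.12 is abelianising, because (6) is an equivalence defined on a full subcategory. With Proposition 2.4, this proves part 1 and the finiteness in part 2.

Transversality and the invertibility of the successive values are Zariski-open conditions. All our operations on monodromy data are algebraic and have algebraic inverses. So (6) identifies an open part of the Betti moduli space with the torus of rank-one local systems on $\Sigma$. ∎

### 3.4 Cluster Coordinates

Let $\mathcal P$ be the Goncharov–Shen space of $\mathrm{PGL}_n$-local systems on $S$, with flags at the corners, consecutive flags opposite, and a pinning on each boundary interval. Let $\bar T$ be the Cartan torus of $\mathrm{PGL}_n$. We use three known facts.

**(F1)** Choose an ideal triangulation and, in each triangle, a vertex and a reduced word for the longest permutation. This defines a seed, and all these seeds are mutation equivalent. The torus of the seed is the locus where the flags at the ends of each edge are opposite and, in each triangle, the flag at the chosen vertex is opposite to every flag in the gallery of the chosen type joining the other two flags [GS; see also SW and She, §3].

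**(F2)** For every seed, $\mathcal O(\mathcal P)$ is the intersection of the Laurent rings of that seed and its immediate mutations [She, Theorem 1.1; GHK, Theorem 3.9].

**(F3)** Regluing the star identifies $\mathcal P/\bar T^{d-1}$ with the open part of the Fock–Goncharov space of $X\setminus D$ where the flags along each arc of the star are opposite. In the coordinates of a triangulation, this map is amalgamation: it is monomial and Poisson, and it preserves the mutable coordinates of $S$ [GS].

Let $\mathcal A$ be the affine variety of admissible scalar configurations on $\beta$, with all crossings intact and no condition on $h$. Place $x$ and $x'$ at the corners in (4) with flags $F_+$ and $A_1\cdots A_{d-2}F_+$. The pinnings on the boundary intervals starting at these corners trivialise the two fibres. Therefore
$$\mathcal P\cong\big(\mathcal A/(\mathbb C^*)^r\big)\times\bar T^{\,2d-4},$$
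where $(\mathbb C^*)^r$ acts freely by rescaling the $M_t$, and the last factor records the other pinnings.

By (7), the openings are equivariant for this action. Each order $\sigma$ therefore defines an open torus $\mathcal T_\sigma\subset\mathcal P$.

**Lemma 3.13.** *For some order $\sigma$, the torus $\mathcal T_\sigma$ is a cluster torus.*

*Proof.* The edges $\gamma_t$ cut $S$ into two polygons, one for each lane. By (3) and (4), the first polygon has flags $F_-$ and $F_+$, then the translates of $F_+$ by the products up to the end of each copy of $\Delta$, and then its translates by the upper parts of $[G_1]\cdots[G_t]$. The second polygon has flags $F_-$ and $F_+$, and then the translates of $F_+$ by the lower parts of $[G_1]\cdots[G_t]$. Triangulate each polygon by the fan from $F_-$.

First open all the letters $s_n$, from left to right. Each backward push stays in the lower left lane block, changes no value, and disappears at the next interface. So the flags just listed do not change.

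All the $g_k$ are now lane-diagonal. In each lane, the intact letters of a copy of $\Xi$ form a reduced word for the longest permutation. The partial products applied to $F_+$ therefore give the galleries in (F1).

Now open the remaining letters from left to right. Each step multiplies the products up to later gaps by elements of $U_-$ and $U_+$, and makes one more partial product diagonal. So the original partial products all lie in the big cell. This says that every flag in the galleries is opposite to $F_-$.

Thus $\mathcal T_\sigma$ is contained in a torus from (F1). An open embedding between tori is a translate of a birational homomorphism, and hence an isomorphism. ∎

**Lemma 3.14.** *Every $\mathcal T_\sigma$ is a cluster torus.*

*Proof.* A *swap* exchanges two consecutive openings, of crossings $k<j$ that have no intact crossing between them at that stage. Swaps connect all orders. Indeed, orders with the same first crossing are connected by induction, and a swap can replace the first crossing by an intact neighbour. So it suffices to show that if $\mathcal T$ is a cluster torus, then so is the torus $\mathcal T'$ obtained by a swap. By symmetry of the argument below, we may assume that $\mathcal T$ opens $k$ first.

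If $i_k\ne i_j$, the two inner factors in (5) commute. If $i_k=i_j=n$ and the crossings lie in different blocks, the inner factors disappear at an interface. In both cases the two orders give the same configuration, so $\mathcal T'=\mathcal T$.

In the remaining case, let $a$ and $b$ be the values at $k$ and $j$. The product from $k$ to $j$, restricted to the two rows concerned, is
$$\begin{pmatrix}a&1\\1&0\end{pmatrix}\begin{pmatrix}\delta_1&0\\0&\delta_2\end{pmatrix}\begin{pmatrix}b&1\\1&0\end{pmatrix},$$
where $\delta_1,\delta_2$ are, up to sign, monomials in values opened earlier. Its upper left entry is $c=\delta_1ab+\delta_2$.

Both orders compute the unique triangular factorisation of this product. They therefore produce the same values at all the other crossings, at this stage and at every later one. Before passing to the quotient, $\mathcal T$ has coordinates $(a,c,\dots)$ and $\mathcal T'$ has coordinates $(b,c,\dots)$, with the same omitted coordinates.

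Put $f=1-c/\delta_2$, which is invariant under $(\mathbb C^*)^r$. Let $v$ be the valuation of the prime divisor $\{f=0\}\subset\mathcal T'$. This divisor is disjoint from $\mathcal T$. Since $\delta_1ab=-\delta_2f$, the characters of $\mathcal T'$ are, up to scalars,
$$\chi\,f^{-v(\chi)},\qquad \chi\text{ a character of }\mathcal T. \tag{8}$$

Let $\xi_q$ denote the mutable coordinates of the seed of $\mathcal T$. Let $v_q$ be the valuation of the divisor $\{1+\xi_q=0\}$ in the torus mutated at $q$. By (F2), the normal domain $\mathcal O(\mathcal P)$ is the intersection of the valuation rings of the prime divisors of $\mathcal T$ and of the $v_q$. A defining family of valuations of a Krull domain contains the valuation of every height-one prime. Hence $v=v_q$ for some $q$.

By the mutation formula, the characters of the torus mutated at $q$ are given by (8), with $1+\xi_q$ in place of $f$. Consider the Laurent ring spanned by the characters $\chi$ with $v(\chi)=0$. Both $f$ and $1+\xi_q$ generate its ideal of elements of positive valuation. They therefore differ by a scalar multiple of such a character. So $\mathcal T'$ is the torus mutated at $q$. ∎

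*Proof of Theorem 3.1, part 3.* Projectivise a connection of rank $n$ in $\mathrm{Conn}_X(\omega,\sigma)$, frame it by $\omega$, and cut it along the star. Choose matching pinnings on the two sides of each arc. This gives a point of $\mathcal T_\sigma$, which is a cluster torus by Lemma 3.14.

To apply (F3), start from a triangulation of $S$ with an arc at each of the corners $p_1,\dots,p_{d-1}$, so that regluing creates no self-folded triangle. A mutation of tori depends only on the mutated coordinate and the Poisson bracket. Regluing therefore carries the cluster tori of $S$ onto cluster tori of $X\setminus D$. The image of $\mathcal T_\sigma$ is the required torus. ∎
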